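\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Cartan--Fubini extension for webs of rational curves]{Cartan--Fubini extension for webs of rational curves on Fano manifolds of Picard number one}
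\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14C21, 53A60}
\keywords{Fano manifold, minimal rational curves, web, Cartan--Fubini extension}

\begin{document}

\begin{abstract}
The Cartan--Fubini extension theorem of Hwang and Mok does not cover Fano manifolds of Picard number one with finitely many minimal rational curves through a general point, and its conclusion can fail for them. We find the extension theorem which holds in this case. Such a manifold has a canonical finite quotient, and every local biholomorphism preserving the curves is induced by an isomorphism of the quotients. The curves may be singular and may degenerate to reducible ones. For the proof, we show that every web of rational curves with trivial normal bundle on a Fano manifold of Picard number one is pairwise non-integrable.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $X'$ be complex Fano manifolds of Picard number one, each with a covering family of minimal rational curves. Let $\varphi\colon U\to U'$ be a biholomorphic map between connected Euclidean open subsets which matches the germs of the curves in the two families. The Cartan--Fubini extension problem asks which global relation between $X$ and $X'$ is forced by such a map.

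Hwang and Mok \cite{HM01,HM04} proved that $\varphi$ extends to an isomorphism if the variety of minimal rational tangents is not a union of linear subspaces. They continue $\varphi$ along the curves, which requires a positive-dimensional family of curves through a general point. If only finitely many curves pass through a general point, then these have trivial normal bundle and form a \emph{web}. This occurs, for example, on every Fano threefold of Picard number one other than $\PP^3$ and the quadric. The extension problem for webs goes back to \cite[p.~566]{HM01} and \cite[Question 5]{H01}.

The closest earlier work is Hwang's paper \cite{H17}. There $\varphi$ is extended to an isomorphism when the curves are lines in a projective embedding (Theorem 1.2), and to a generically finite correspondence when the general curves are smooth (Theorem 1.6). Two double covers of one cubic threefold show that an isomorphism cannot be expected in general (Example 1.7).

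Our aim is to solve the problem for all webs of minimal rational curves. We show that every failure of biregular extension comes from a common finite quotient, as it does in Hwang's example. The results are:
\begin{itemize}
\item The pairwise non-integrability of the web, without a smoothness assumption on its members (\S 3)
\item The construction of a finite morphism $q\colon X\to X_\flat$ whose target depends only on a germ of the web (\S 4)
\item A condition on the degenerate members under which $X_\flat=X$ (\S 5)
\end{itemize}
The main consequence is Theorem \ref{main}: \emph{every $\varphi$ as above satisfies $q'\circ\varphi=\Phi\circ q$ for a unique isomorphism $\Phi\colon X_\flat\to X'_\flat$.} In fact $X'$ need not be Fano, and its curves need not be rational.

Two points explain why this does not follow from \cite{H17}. First, every member of the web can be singular. On the double cover of $\PP^3$ branched along a general sextic, the preimages of the bitangent lines form a web of rational curves with two nodes. To handle singular members, we show that a pairwise integrable web would sweep out immersed del Pezzo surfaces of degree at most two, and we get a contradiction from their double curves. Second, a generically finite correspondence need not come from a common quotient, since two subfields of finite index in a function field can intersect in the constants. So we construct the quotient from the web itself, using a group of field automorphisms.

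The use of simple connectedness to produce monodromy along the members of a web is due to Hwang and Mok \cite{HM03}; see also \cite{HN11,H17}. It appears here as Proposition \ref{fields}(3). The variation of the other web directions along a fixed member, which we use in \S 4 and \S 5, was also studied in \cite{H17,HL}.

\section{Preliminary results}

We collect here the definitions and the general facts needed later. Varieties are irreducible, and they are defined over $\CC$ unless another field is named.

\subsection{\'Etale webs}
For this subsection we refer to \cite{HM03,H17}. Let $X$ be a projective manifold of dimension $n\ge2$.

\begin{definition}
An \emph{\'etale web} on $X$ is a pair of morphisms
\[
\cK\xleftarrow{\ \rho\ }\cU\xrightarrow{\ \mu\ }X
\]
with the following properties. The space $\cK$ is a nonempty finite disjoint union of smooth varieties, and $\rho$ is smooth and projective with connected fibers of dimension one. The morphism $\mu$ is \'etale and maps the fibers of $\rho$ birationally onto pairwise distinct curves, called the \emph{members}. The web is \emph{irreducible} if $\cK$ is connected, and \emph{rational} if the fibers of $\rho$ are isomorphic to $\PP^1$.
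\end{definition}

If $f\colon\PP^1\to X$ normalizes a member of a rational web, then
\[
f^*T_X\cong\cO(2)\oplus\cO^{n-1}.
\]
In particular the members have anticanonical degree two. Conversely, suppose that a component of the space of rational curves on $X$ has finitely many members, and at least one, through a general point. Then its free members form a rational web \cite[II.2, II.3]{K}. So these are the families considered in the introduction.

Put $m=\deg\mu$. Over a small ball $U$ around a general point, $\mu$ has $m$ sections $s_1,\dots,s_m$. The fibers of the maps $\rho\circ s_i$ define distinct foliations by curves $W_1,\dots,W_m$ on $U$. The web is \emph{pairwise non-integrable} if for each $i$ there is a $j$ such that $W_i+W_j$ is not integrable. It is \emph{bracket-generating} if the iterated brackets of the $W_i$ span the tangent space at a general point.

A \emph{local equivalence} between webs on $X$ and $X'$ is a biholomorphic map $\varphi\colon U\to U'$ of connected Euclidean open subsets which, near a general point, sends the set of foliations of the first web onto that of the second. We will use the following result.

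\begin{theorem}[{\cite[Theorem 1.3]{H17}}]\label{hwang}
Let $\varphi$ be a local equivalence between webs on $X$ and $X'$ which are pairwise non-integrable and bracket-generating. Then the graph of $\varphi$ lies in a projective subvariety of $X\times X'$ which is generically finite over both factors.
\end{theorem}

\subsection{Fields of first integrals}

\begin{notation}
Put $F=\CC(X)$, and regard it as a field of meromorphic functions on the ball $U$. Let $\Omega$ be the algebraic closure of $F$ inside an algebraic closure of the field of all meromorphic functions on $U$. Let $k_i\subset\Omega$ be the algebraic closure of the field of pullbacks by $\rho\circ s_i$ of rational functions on $\cK$. It has transcendence degree $n-1$ over $\CC$. We write
\[
k_I=\bigcap_{i\in I}k_i,\qquad \Pi=\Gal(\Omega/F),\qquad \Pi_i=\Gal(\Omega/Fk_i).
\]
\end{notation}

The sections $s_i$ give all the $\Omega$-points of the generic fiber of $\mu$. Hence $\Pi$ permutes the fields $k_i$, transitively if the web is irreducible. Since $\mu$ is birational on the fibers of $\rho$, the compositum $Fk_i$ is the function field of a geometric generic fiber of $\rho$.

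The foliation $W_i$ is spanned by a vector field with algebraic coefficients. We identify it with the line $\Der(\Omega/k_i)$ in the $n$-dimensional $\Omega$-vector space $\Der(\Omega/\CC)$. This identification respects brackets.

\begin{lemma}\label{leaves}
Let $I\subset\{1,\dots,m\}$ be nonempty. Let $W_I$ be the smallest subspace of $\Der(\Omega/\CC)$ which is closed under brackets and contains $W_i$ for $i\in I$. Then $\dim W_I=\trdeg(\Omega/k_I)$.
\end{lemma}

\begin{proof}
Put $r=\dim W_I$. Since $W_I$ annihilates $k_I$, we have $r\le\trdeg(\Omega/k_I)$.

For the converse we use the standard construction of chains of curves. Choose a smooth variety $V$ whose function field is a finite extension of $F$ containing a transcendence basis of each $k_i$. After shrinking $V$, each $W_i$ is the relative tangent bundle of a smooth morphism $V\to B_i$ with irreducible fibers. We may also assume that $W_I$ is a subbundle of $T_V$, spanned everywhere by iterated brackets.

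Given $x\in V$, put $Z_0=\{x\}$. Let $Z_{s+1}$ be the closure of the union of the fibers of $V\to B_i$ meeting $Z_s$, where $i$ runs cyclically through $I$. By induction each $Z_s$ is irreducible, and its general tangent spaces lie in $W_I$. The sequence stabilizes at a variety $Z$ which is a union of fibers of each $V\to B_i$ for $i\in I$. All sections of these $W_i$, and hence of $W_I$, are tangent to $Z$. So $\dim Z=r$ and the leaf of $W_I$ through $x$ is algebraic.

The general leaves are therefore the fibers of a rational map \cite[Lemma 3.2]{AD}. This gives $n-r$ algebraically independent functions annihilated by $W_I$, and they lie in $k_I$.
\end{proof}

We call a nontrivial valuation of $\Omega$ \emph{horizontal} if it is trivial on some $k_i$.

\begin{proposition}\label{fields}
Let $X$ be simply connected of Picard number one, with an \'etale web.
\begin{enumerate}
\item A valuation of $\Omega$ is horizontal if and only if its restriction to $F$ is equivalent to $\ord_D$ for a prime divisor $D\subset X$.
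\item We have $\bigcap_i k_i=\CC$. In particular the web is bracket-generating.
\item We have $\bigcap_i Fk_i=F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A nontrivial valuation which is trivial on $k_i$ determines a closed point of a generic fiber of $\rho$, that is, a prime divisor of $\cU$. As $\mu$ is \'etale, the restriction to $F$ is given by a prime divisor of $X$.

Conversely, a prime divisor $D\subset X$ is ample and so meets every member. Thus some component of $\mu^{-1}(D)$ dominates a component of $\cK$. This gives one horizontal extension of $\ord_D$ to $\Omega$. All extensions are conjugate under $\Pi$, so all of them are horizontal.

(2) Let $0\ne u\in\bigcap k_i$. Its conjugates over $F$ also lie in $\bigcap k_i$, so every horizontal valuation vanishes on them. By (1), the coefficients of the minimal polynomial of $u$ over $F$ have no poles on $X$. Hence $u\in\CC$. The second assertion follows from Lemma \ref{leaves}.

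(3) Let $M\subset\bigcap Fk_i$ be a finite extension of $F$, and let $X_M$ be the normalization of $X$ in $M$. Extend the valuation of a prime divisor of $X_M$ to a valuation $v$ of $\Omega$. By (1), it is trivial on some $k_i$. The field $Fk_i$ is a union of function fields of varieties $\cU\times_\cK\cK'$ with $\cK'\to\cK$ \'etale. Each of these is \'etale over $X$, and $v$ is given on it by a prime divisor. So $v$ has the same value group on $Fk_i$ as on $F$.

Since $M\subset Fk_i$, it follows that $X_M\to X$ is unramified in codimension one. It is \'etale by purity of the branch locus, and so $M=F$.
\end{proof}

Fano manifolds are simply connected, so the proposition applies to those of Picard number one.

\subsection{Purity and double points}
The first lemma is a case of the purity theorem \cite[Tag 0EA4]{St}. It matters for us that the morphism is not assumed to be quasi-finite. We include a short proof, based on Zariski's argument with derivations.

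\begin{lemma}\label{purity}
Let $e\colon\cY\to X$ be a morphism from a normal variety to a smooth variety, both of dimension $n$. If $e$ is \'etale outside a closed subset of codimension at least two, then $e$ is \'etale.
\end{lemma}

\begin{proof}
Let $y\in\cY$ be a closed point with local ring $A$, and let $x_1,\dots,x_n$ be \'etale coordinates centered at $e(y)$. The commuting vector fields $\partial_i=\partial/\partial x_i$ lift to the \'etale locus. By normality they act on $A$. The formula
\[
a\longmapsto\sum_\alpha(\partial^\alpha a)(y)\,\frac{t^\alpha}{\alpha!}
\]
defines a local homomorphism $A\to\CC[[t_1,\dots,t_n]]$ sending $x_i$ to $t_i$. The induced map on $\widehat A$ is surjective. As $A$ is normal, $\widehat A$ is a domain of dimension $n$, so this map is an isomorphism. Therefore $\widehat\cO_{X,e(y)}\to\widehat A$ is an isomorphism.
\end{proof}

\begin{lemma}\label{double}
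Let $Y$ be a smooth variety of dimension $r\in\{2,3\}$ over an algebraically closed field of characteristic zero. Let $S$ be a smooth projective variety of dimension $r-1$. Suppose that $\nu\colon S\to Y$ is unramified, has trivial normal bundle, and is birational onto its image $D$. Then $(-K_Y)^{r-2}\cdot D^2$ is divisible by $2^{r-1}$.
\end{lemma}

\begin{proof}
Since $\nu$ is unramified, the diagonal is open and closed in $S\times_YS$. Its complement $Z$ is a projective scheme, on which the exchange of factors $\iota$ acts freely. We have $\dim Z\le r-2$, and $Z$ is locally defined by $r$ equations in $S\times S$. So $Z$ is empty or a local complete intersection of pure dimension $r-2$. As the normal bundle is trivial, the double point formula \cite[Theorem 9.3]{F} gives
\[
\nu^*D\sim p_{1*}[Z],
\]
where $p_1,p_2\colon Z\to S$ are the projections.

If $r=2$, then $D^2$ is the length of $Z$, which is even. If $r=3$, then adjunction and $\omega_S\cong\nu^*\omega_Y$ give
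\[
\omega_Z\cong p_1^*\omega_S\otimes p_2^*\omega_S\otimes p_1^*\nu^*\omega_Y^{-1}\cong p_1^*\nu^*\omega_Y .
\]
Since $Z\to Z/\iota$ is an \'etale double cover, Riemann--Roch yields
\[
-K_Y\cdot D^2=-\deg\omega_Z=2\chi(\cO_Z)=4\chi(\cO_{Z/\iota}).\qedhere
\]
\end{proof}

\section{Non-integrability of rational webs}

Throughout this section, $X$ is a Fano manifold of Picard number one with a rational web, and $H=-K_X$. We also write $H$ for its pullbacks. Since $\PP^2$ has no curve of anticanonical degree two, we have $n\ge3$.

\subsection{Generic leaves}
Let $\CC\subset k\subset\Omega$ be an algebraically closed subfield, and put $r=\trdeg(\Omega/k)$. A \emph{model} of $k$ is a smooth variety $\cB$ with an inclusion $\CC(\cB)\subset k$, such that $k$ is algebraic over $\CC(\cB)$ and $\CC(\cB)$ is algebraically closed in $F\cdot\CC(\cB)$. Every sufficiently large finitely generated subfield of $k$ is the function field of a model.

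The inclusions of $\CC(\cB)$ and $F$ in $\Omega$ define an $\Omega$-point of $\cB\times X$. Let $\cY$ be the normalization of its closure. Then $\dim\cY=n$, and the projection $e\colon\cY\to X$ is dominant. We call
\[
Y_k=\cY\times_\cB\Spec k
\]
the \emph{generic leaf} of $k$. It is a normal projective variety of dimension $r$ over $k$, with function field $Fk$. It is the normalization of a subvariety of $X\otimes_\CC k$, so $H$ is an ample Cartier divisor on it. We denote its degree $H^r$ by $d(k)$.

Let $Y_k^\circ\subset Y_k$ be the preimage of the \'etale locus of $e$. It is smooth, with canonical class $-H$. Passing to a larger model amounts, after shrinking, to an \'etale base change of $\cY\to\cB$. So $Y_k$ and $Y_k^\circ$ do not depend on the model.

We say that $k$ is \emph{\'etale} if $Y_k^\circ=Y_k$. For instance, a component of $\cK$ is a model of $k_i$, and then $\cY$ is a component of $\cU$. Thus $k_i$ is \'etale, with $d(k_i)=2$.

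\begin{lemma}\label{codim}
If $Y_k\setminus Y_k^\circ$ contains no divisor, then $k$ is \'etale.
\end{lemma}

\begin{proof}
Shrink $\cB$ so that each component of the non-\'etale locus of $e$ dominates $\cB$. This locus then has codimension at least two, and Lemma \ref{purity} applies.
\end{proof}

\begin{definition}
A \emph{moving pair} is a pair $k\subset k'$ of algebraically closed subfields of $\Omega$ containing $\CC$, such that $\trdeg(k'/k)=1$ and $\sigma(k')\ne k'$ for some $\sigma\in\Gal(\Omega/Fk)$.
\end{definition}

Geometrically, the leaves of $k'$ form a one-parameter family of divisors in $Y_k$, and more than one of them passes through a general point.

\begin{lemma}\label{divisor}
Let $k\subset k'$ be a moving pair, where $k'$ is \'etale and $r=\dim Y_k$ is $2$ or $3$. Then $Y_k$ has a prime divisor $D$, contained in $Y_k^\circ$, such that
\[
H^{r-1}\cdot D=d(k')\qquad\text{and}\qquad H^{r-2}\cdot D^2\ge2^{r-1}.
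\]
\end{lemma}

\begin{proof}
Choose models $\cB$ of $k$ and $\cB'$ of $k'$ with $\CC(\cB)=k\cap\CC(\cB')$. After shrinking $\cB'$, we have smooth morphisms $\cY'\to\cB'\to\cB$, and $e'\colon\cY'\to X$ is \'etale. The morphism $\cY'\to\cB\times X$ lifts to a dominant morphism $\lambda\colon\cY'\to\cY$.

Since $e\circ\lambda=e'$, the morphism $\lambda$ is unramified. A dominant unramified morphism of varieties with normal target is \'etale \cite[I.9.5]{SGA}. Hence $\lambda$ is \'etale, and $e$ is \'etale on its image.

Now base change from $\cB$ to $k$. We obtain a smooth irreducible curve $T$ over $k$ and a smooth projective family $\{S_t\}_{t\in T}$ whose total space is \'etale over $Y_k^\circ$. The geometric generic member is $Y_{k'}$. So for general $t\in T(k)$, the variety $S_t$ has degree $d(k')$ and maps birationally onto its image in $X\otimes k$. It therefore maps birationally onto a divisor $D_t\subset Y_k^\circ$. This map is unramified with trivial normal bundle. By Lemma \ref{double}, it remains to show that $H^{r-2}\cdot D_t^2>0$.

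The inclusions $Fk\subset\Omega$ and $k(T)\subset k'$ define points $y\in Y_k(\Omega)$ and $\tau\in T(\Omega)$ with $y\in D_\tau$. Take $\sigma$ as in the definition of a moving pair. It fixes $y$, so $y\in D_{\sigma\tau}$. The fields $k'$ and $\sigma(k')$ are distinct, algebraically closed, and of transcendence degree one over $k$. Thus $(\tau,\sigma\tau)$ is a generic point of $T\times T$.

It follows that $D_t$ meets $D_{t'}$ for general $t,t'\in T(k)$. These are distinct Cartier prime divisors, algebraically equivalent as cycles. Hence
\[
H^{r-2}\cdot D_t^2=H^{r-2}\cdot D_t\cdot D_{t'}>0.\qedhere
\]
\end{proof}

\subsection{Leaves of dimension two and three}

\begin{proposition}\label{surface}
Let $k\subset k_i$ be a moving pair. Then $k$ is \'etale and $d(k)\le2$.
\end{proposition}

\begin{proof}
Lemma \ref{divisor} gives a complete curve $D\subset Y_k^\circ$ with $H\cdot D=2$ and $D^2\ge2$. The Hodge index theorem on the minimal resolution $S$ of $Y_k$ gives $H^2\cdot D^2\le4$. So $d(k)\le2$.

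Take a resolution $\widetilde\cY\to\cY$ which is an isomorphism over the smooth locus. Its geometric generic fiber $\widetilde S$ over $\cB$ is a resolution of $Y_k$. The Jacobian divisor of $\widetilde\cY\to X$ restricts to an effective divisor in $|K_{\widetilde S}+H|$. Pushing it forward to $S$, we get an effective divisor
\[
R\sim K_S+H .
\]
It is disjoint from $Y_k^\circ$. Since $\cY$ is smooth in codimension one, it contains the strict transform of every curve in $Y_k\setminus Y_k^\circ$. By Lemma \ref{codim}, it suffices to prove that $R=0$.

Suppose that $R\ne0$. From $R\cdot D=0$ and $D^2>0$ we get $R^2<0$. So $R$ has a component $C$ with $R\cdot C<0$. Then $C^2<0$ and
\[
K_S\cdot C=R\cdot C-H\cdot C<0,
\]
so $C$ is a $(-1)$-curve. It follows that $H\cdot C=R\cdot C+1\le0$. As $H$ is ample on $Y_k$, the curve $C$ is contracted by $S\to Y_k$. This contradicts the minimality of $S$.
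\end{proof}

\begin{proposition}\label{threefold}
There is no moving pair $k\subset k'$ such that $\dim Y_k=3$, the field $k'$ is \'etale, and $d(k')\le2$.
\end{proposition}

\begin{proof}
Suppose that there is one, and take $D\subset Y_k^\circ$ from Lemma \ref{divisor}. Let $\Sigma\subset Y_k$ be a general member of a very ample system $|aH|$. The Hodge index theorem on a resolution of $\Sigma$ gives
\[
4\ \ge\ (H^2\cdot D)^2\ \ge\ H^3\,(H\cdot D^2)\ \ge\ 4H^3 .
\]
Since $H^3$ is a positive integer, $H^3=1$ and equality holds throughout. By the equality case of the Hodge index theorem, $D-2H$ is numerically trivial on $\Sigma$.

Every prime divisor of $Y_k$ contains a curve lying in $\Sigma$, and $D$ has positive degree on that curve. So every prime divisor meets $D$, and hence meets $Y_k^\circ$. By Lemma \ref{codim}, the field $k$ is \'etale. Thus $Y=Y_k$ is a smooth projective threefold with $(-K_Y)^3=1$. This is impossible, because Riemann--Roch gives
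\[
\chi(Y,-K_Y)=\tfrac12(-K_Y)^3+3\chi(\cO_Y).\qedhere
\]
\end{proof}

\subsection{Pairwise non-integrability}
For webs whose general members are smooth, the following is proved in \cite[\S 6]{H17}.

\begin{theorem}\label{nonint}
Every rational web on a Fano manifold of Picard number one is pairwise non-integrable.
\end{theorem}

\begin{proof}
We may treat the components of $\cK$ separately, so let the web be irreducible. Suppose that the statement fails. Since $\Pi$ permutes the $W_i$ transitively, every $W_i+W_j$ is then integrable. So every sum of the $W_i$ is closed under brackets, and Lemma \ref{leaves} gives
\begin{equation}\label{dim}
\dim Y_{k_I}=\dim\sum_{i\in I}W_i .
\end{equation}

We claim that if $k_I\ne\CC$, then $k_I\cap k_j\subset k_I$ is a moving pair for some $j$. The stabilizer of $k_I$ in $\Pi$ is open, since it contains the subgroup fixing a transcendence basis of $k_I$. If it contained every $\Pi_j$, it would be all of $\Pi$ by Proposition \ref{fields}(3). By transitivity, $k_I$ would then lie in every $k_i$, contrary to Proposition \ref{fields}(2).

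So there are $j$ and $\sigma\in\Pi_j$ with $\sigma(k_I)\ne k_I$. In particular $k_I\not\subset k_j$. Then $k=k_I\cap k_j$ is a proper algebraically closed subfield of $k_I$, and $\trdeg(k_I/k)=1$ by \eqref{dim}. Since $\sigma$ fixes $Fk$ pointwise, the claim follows.

The claim gives a moving pair $k'\subset k_1$ with $k'=k_1\cap k_j$. By Proposition \ref{surface}, the field $k'$ is \'etale and $d(k')\le2$. Its transcendence degree is $n-2>0$, so the claim gives another moving pair $k\subset k'$. This contradicts Proposition \ref{threefold}.
\end{proof}

\section{Finiteness of the correspondence}

In this section we recover a finite quotient of $X$ from the field $\Omega$ and its subfields $k_1,\dots,k_m$, and deduce the extension theorem.

\subsection{The canonical quotient}
Let $X$ be a simply connected projective manifold of Picard number one with a pairwise non-integrable \'etale web. Let $N_i$ be the group of field automorphisms of $\Omega$ which permute $k_1,\dots,k_m$ and fix $k_i$ pointwise. They are not required to preserve $F$. Let $N$ be the group generated by $N_1,\dots,N_m$.

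\begin{lemma}\label{orbits}
Every orbit of $N$ in $\Omega$ is finite.
\end{lemma}

\begin{proof}
We first treat one group $N_i$. Choose a transcendence basis $u_1,\dots,u_{n-1}$ of $k_i$ and a generator $\partial_j$ of each $W_j$. For $j\ne i$, the point
\[
\gamma_j=[\partial_ju_1:\dots:\partial_ju_{n-1}]\in\PP^{n-2}(\Omega)
\]
is defined, and it does not depend on the choice of $\partial_j$. If $\sigma\in N_i$ sends $k_j$ to $k_l$, then $\sigma\partial_j\sigma^{-1}$ generates $W_l$, and so $\sigma(\gamma_j)=\gamma_l$. Thus $N_i$ permutes the points $\gamma_j$.

Suppose that $\gamma_j$ is defined over $k_i$. We can then scale $\partial_j$ so that all $\partial_ju_a$ lie in $k_i$. This gives $[\partial_i,\partial_j]u_a=0$ for all $a$, so $[\partial_i,\partial_j]\in W_i$ and $W_i+W_j$ is integrable.

By pairwise non-integrability, therefore, some ratio $w$ of two coordinates of some $\gamma_j$ lies outside $k_i$. Every element of $k_i(w)$ has a finite orbit under $N_i$. Since $\Omega$ is algebraic over $k_i(w)$, the same holds for every element of $\Omega$.

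To pass to $N$, we argue as in Dietzmann's lemma \cite[14.5.7]{R}. Conjugation by $N$ permutes the subgroups $N_i$. Consider a word $\sigma_1\cdots\sigma_s$ with letters in $\bigcup N_i$. If $s>m$, then two letters $\sigma_a,\sigma_b$ with $a<b$ lie in the same $N_i$. The identity
\[
\sigma_a\sigma_{a+1}\cdots\sigma_b=(\sigma_a\sigma_b)(\sigma_b^{-1}\sigma_{a+1}\sigma_b)\cdots(\sigma_b^{-1}\sigma_{b-1}\sigma_b)
\]
shortens the word. So $N$ is the union of the finitely many products $N_{i_1}\cdots N_{i_m}$. Each of these moves a given element of $\Omega$ within a finite set.
\end{proof}

\begin{proposition}\label{quotient}
The fixed field $F_\flat=\Omega^N$ is a subfield of finite index in $F$. There is a unique normal projective variety $X_\flat$ with function field $F_\flat$ for which the induced map
\[
q\colon X\longrightarrow X_\flat
\]
is a finite morphism. Moreover, $X_\flat$ is determined by $\Omega$ and the set of subfields $\{k_1,\dots,k_m\}$.
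\end{proposition}

\begin{proof}
Since $\Pi_i\subset N_i$, Proposition \ref{fields}(3) gives
\[
F_\flat\subset\bigcap_iFk_i=F.
\]
By Lemma \ref{orbits}, the field $\Omega$ is algebraic over $F_\flat$. As $F$ is finitely generated over $\CC$, the degree $[F:F_\flat]$ is finite.

Choose a nonconstant $u\in F_\flat$. For $a\ge0$, put
\[
A_a=\{w\in\Omega : v(w)\ge a\min(0,v(u))\text{ for every horizontal valuation }v\}.
\]
Then $A=\bigoplus_aA_at^a$ is a graded subring of $\Omega[t]$. The group $N$ fixes $u$ and permutes the horizontal valuations. So it acts on $A$, with finite orbits. Hence $A$ is integral over
\[
A_\flat=A^N=A\cap F_\flat[t].
\]

By Proposition \ref{fields}(1), the ring $A_X=A\cap F[t]$ is the section ring of the polar divisor of $u$ on $X$. This divisor is nonzero and effective, hence ample. So $A_X$ is a finitely generated normal domain with $\Proj A_X=X$. It is integral over $A_\flat$, hence finite over it, and $A_\flat$ is finitely generated by the Artin--Tate lemma. Also $A_\flat=A_X\cap F_\flat(t)$ is normal. We obtain a finite surjective morphism $q$ onto the normal projective variety $X_\flat=\Proj A_\flat$.

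The function field of $X_\flat$ is contained in $F_\flat$. Conversely, given $w\in F_\flat$, choose a nonzero homogeneous $s\in A_X$ with $sw\in A_X$. Let $s'$ be the product of the elements in the orbit $Ns$. Then $s'$ and $s'w$ lie in $A_\flat$ and have the same degree. So $w\in\CC(X_\flat)$.

Suppose that $q_1\colon X\to Z_1$ and $q_2\colon X\to Z_2$ both have the stated properties. The image of $(q_1,q_2)$ is finite and birational over each of the normal varieties $Z_1$ and $Z_2$, so it is the graph of an isomorphism. This proves uniqueness. Finally, the definitions of $N$, $F_\flat$ and $A_\flat$ do not involve $F$, which gives the last assertion.
\end{proof}

\subsection{The extension theorem}
By Theorem \ref{nonint}, the quotient $X_\flat$ is defined for every rational web on a Fano manifold of Picard number one. We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold of Picard number one with a rational web. Let $X'$ be another such manifold or, more generally, a simply connected projective manifold of Picard number one with an \'etale web. Let $\varphi\colon U\to U'$ be a local equivalence.

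Then the quotient $q'\colon X'\to X'_\flat$ is defined, and there is a unique isomorphism $\Phi\colon X_\flat\to X'_\flat$ such that
\[
q'\circ\varphi=\Phi\circ q|_U .
\]
In particular, the graph of $\varphi$ lies in the fiber product $X\times_{X'_\flat}X'$, which is finite over both $X$ and $X'$.
\end{theorem}

\begin{proof}
By the identity theorem, we may replace $U$ by a small ball around a general point. The web on $X$ is pairwise non-integrable by Theorem \ref{nonint}, and $\varphi$ transfers this property to the web on $X'$. So $X'_\flat$ is defined. Both webs are bracket-generating by Proposition \ref{fields}(2).

By Theorem \ref{hwang}, the field $F'=\varphi^*\CC(X')$ is algebraic over $F$. Thus $\Omega$ is also the algebraic closure of $F'$, and the second web gives subfields $k'_1,\dots,k'_m$ of $\Omega$. After renumbering, $k_i$ and $k_i'$ are algebraic closures of fields of first integrals of the same foliation on $U$. Algebraically independent algebraic functions have generically independent differentials. So the compositum $k_ik_i'$ has transcendence degree at most $n-1$, and $k_i=k_i'$.

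By Proposition \ref{quotient}, the two webs define the same field $F_\flat\subset F\cap F'$ and the same projective model of it. Let $\Phi$ be the resulting isomorphism. The maps $q'\circ\varphi$ and $\Phi\circ q$ pull back each rational function on $X'_\flat$ to the same meromorphic function on $U$, so they agree. Since $q(U)$ is Zariski dense, $\Phi$ is unique.
\end{proof}

\begin{remark}
The theorem has a converse. The group $N$ is dense in $\Gal(\Omega/F_\flat)$, and the stabilizer of the set $\{k_1,\dots,k_m\}$ is open. So the whole Galois group permutes the $k_i$. This means that the images of the members define exactly $m$ foliations near a general point of $X_\flat$, whose pullbacks are $W_1,\dots,W_m$. Hence every isomorphism $X_\flat\to X'_\flat$ respecting the images of general members lifts, near a general point, to a local equivalence.
\end{remark}

\begin{corollary}
Let $X$ be as in Theorem \ref{main}. Let $\xi$ be a holomorphic vector field on a connected open subset whose local flow preserves the web. Then $\xi$ is the lift of a global vector field on $X_\flat$. In particular, it extends to a rational vector field on $X$.
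\end{corollary}

\begin{proof}
On a small ball $U$, the flow $\varphi_t$ is defined for small $t$. The theorem gives $\Phi_t\in\Aut(X_\flat)$ with $q\circ\varphi_t=\Phi_t\circ q$. Since $X_\flat$ has Picard number one, $\Aut(X_\flat)$ is an algebraic group.

As $q(U)$ is Zariski dense, there are $x_1,\dots,x_s\in U$ whose images have trivial common stabilizer. The orbit map embeds $\Aut(X_\flat)$ in $X_\flat^s$, and it sends $\Phi_t$ to $(q(\varphi_t(x_a)))_a$. So $\Phi_t$ is holomorphic in $t$. Its derivative at $t=0$ is the required vector field.
\end{proof}

\section{Biregularity of the quotient map}

Let $X$ be a Fano manifold of Picard number one with a rational web. We now ask when $q$ is an isomorphism. By a \emph{limit} of the web we mean a stable map in the closure of $\cK$ in the space of unpointed stable maps of genus zero \cite{FP}.

A limit has anticanonical degree two, so at most two components of its domain are not contracted. By stability no component is contracted. Hence the domain is either irreducible or the union of two components of anticanonical degree one.

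\begin{theorem}\label{bireg}
If $q\colon X\to X_\flat$ is not an isomorphism, then the web has a reducible limit whose two components have the same image in $X_\flat$. In particular, $X$ has index one.
\end{theorem}

\begin{corollary}\label{index}
Suppose that $X$ has index two. Let $X'$ be a simply connected projective manifold of Picard number one with an \'etale web, whose members may have any genus. Then every local equivalence from $X'$ to $X$ extends to a finite morphism $X'\to X$.
\end{corollary}

\begin{proof}
By Theorem \ref{bireg} we have $X=X_\flat$. Theorem \ref{main}, applied to the inverse of the local equivalence, gives the extension $X'\to X'_\flat\cong X$.
\end{proof}

For the proof of Theorem \ref{bireg} we need two lemmas.

\begin{lemma}\label{birational}
Suppose that $q$ maps a general member of each component of $\cK$ birationally onto its image. Then $q$ is an isomorphism.
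\end{lemma}

\begin{proof}
The hypothesis says that $Fk_i=F_\flat k_i$ for every $i$. So every $N_i$ fixes $F$ pointwise, and $F=F_\flat$. A finite birational morphism onto a normal variety is an isomorphism.
\end{proof}

\begin{lemma}\label{section}
Let $\cK_0$ be a component of $\cK$, and let $X^\circ\subset X$ be a dense Zariski open subset. There are a smooth projective curve $B$, a family of limits
\[
B\xleftarrow{\ \pi\ }P\xrightarrow{\ g\ }X
\]
whose general member lies in $\cK_0$, and a section $C$ in the smooth locus of $\pi$, such that $C^2<0$ and $g(C)$ meets $X^\circ$.
\end{lemma}

\begin{proof}
The reducible limits form a family of dimension at most $n-2$, and each has one node. So the images of these nodes lie in a closed subset $\Delta\subset X$ of codimension at least two. As $\mu$ is \'etale, a general member of the web avoids $\Delta$.

Let $W_j$ be a foliation coming from $\cK_0$. By Theorem \ref{nonint}, there is an $i$ such that $W_i+W_j$ is not integrable. Choose a general $x\in X^\circ\cap U$ at which $[W_i,W_j]\not\subset W_i+W_j$. Let $f\colon\PP^1\to X\setminus\Delta$ normalize the member through $x$ tangent to $W_i$.

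The curve $\PP^1\times_X\cU$ is \'etale over $\PP^1$. Let $B^\circ$ be its component through the point given by $s_j(x)$. The pullback of $\cU\to\cK$ to $B^\circ$ has a tautological section. After a finite base change, this family extends to a family of stable maps $P\to B$ over a smooth projective curve. The section extends to a section $C$, and $g|_C=f\circ\beta$ for a finite morphism $\beta\colon B\to\PP^1$. Since $f$ avoids $\Delta$, the section avoids the nodes of the fibers.

Let $N_f$ be the normal bundle of $f$. The differential of $g$ gives a homomorphism
\begin{equation}\label{gauss}
T_{P/B}|_C\longrightarrow\beta^*f^*T_X\longrightarrow\beta^*N_f\cong\cO_B^{n-1}.
\end{equation}
Take coordinates $(z,u_1,\dots,u_{n-1})$ near $x$, where the $u_a$ are pulled back from $\cK$ by $\rho\circ s_i$. The forms $du_a$ give the trivialization of $N_f$, and $W_i$ is spanned by $\partial_z$. Write a generator of $W_j$ as $b\,\partial_z+\sum c_a\partial_{u_a}$. Then \eqref{gauss} is given locally by the vector $c=(c_1,\dots,c_{n-1})$.

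By the choice of $x$, the vectors $c$ and $\partial_zc$ are independent at $x$. So the dual of $T_{P/B}|_C$ has two linearly independent sections, and its degree is positive. Hence $C^2=\deg T_{P/B}|_C<0$.
\end{proof}

We finish with an argument on negative curves which is familiar from the study of finite morphisms of ruled surfaces; compare \cite{N}.

\begin{proof}[Proof of Theorem \ref{bireg}]
Assume that the two components of every reducible limit have distinct images in $X_\flat$. Fix a component $\cK_0$, and apply Lemma \ref{section} with $X^\circ$ the \'etale locus of $q$. The surface $P$ is normal, and the morphism
\[
(\pi,q\circ g)\colon P\to B\times X_\flat
\]
is finite. Let $P_0$ be the normalization of its image, and $h\colon P\to P_0$ the induced finite morphism. Since $P_0$ is normal, each component of the preimage of an irreducible curve maps onto that curve. We use Mumford's rational intersection numbers on normal surfaces \cite[Example 7.1.16]{F}.

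The generic fiber of $\pi$ is $\PP^1$. So the rational numerical classes on $P$ are spanned by the components of the fibers and the pullback of an ample divisor on $P_0$. By our assumption, each fiber component $G$ satisfies $h^{-1}(h(G))=G$, so it is a rational multiple of $h^*(h(G))$. Thus every class on $P$ is pulled back from $P_0$. By the projection formula, $h_*$ is injective on numerical classes.

Let $C'$ be a component of $h^{-1}(h(C))$. Then $h_*C'$ is a positive multiple of $h_*C$, so $C'$ is numerically a positive multiple of $C$. This gives $C'\cdot C<0$, and hence $C'=C$.

As $C$ is a section, a general point of $h(C)$ therefore has exactly one preimage. The morphism $h$ is unramified at that preimage, because $g$ is an immersion on a general fiber of $\pi$ and $q$ is \'etale on $X^\circ$. So $\deg h=1$.

It follows that $q\circ g$ is birational on a general fiber of $\pi$. Being birational onto the image is an open condition on morphisms from $\PP^1$ \cite[II.2.7]{K}, so $q$ is birational on a general member of $\cK_0$. Since $\cK_0$ was arbitrary, $q$ is an isomorphism by Lemma \ref{birational}.
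\end{proof}

\begin{remark}
(1) Let $X\to X_0$ be the double cover of a smooth cubic threefold branched along a general quadric section, as in \cite[Example 1.7]{H17}. The preimages of the lines form a rational web, and the covering map is a local equivalence near a general point. Theorems \ref{main} and \ref{bireg} give $X_\flat\cong X_0$. The reducible limits in Theorem \ref{bireg} lie over the lines tangent to the branch divisor. So the quotients in Theorem \ref{main} cannot be omitted.

(2) A web of lines in a projective embedding has no reducible limit. Hence Theorems \ref{main} and \ref{bireg} recover \cite[Theorem 1.2]{H17}.

(3) We have not determined which degrees of $q$ can occur. We have also not considered maps which preserve only the variety of minimal rational tangents, in the case where this is a union of linear subspaces of positive dimension.
\end{remark}

\end{document}
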